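# A short proof that the Rado multiplicity of 3-term progressions in 3-colourings of $\mathbb F_3^n$ is $1/27$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rué and Spiegel proved, by a computer-assisted flag algebra argument, that the minimum proportion of monochromatic 3-term progressions in a 3-colouring of $\mathbb F_3^n$ tends to $1/27$. We give a self-contained proof of less than a page, whose only tool is the Cauchy–Schwarz inequality. The same argument leads to a classification of the extremal colourings and to a stability theorem, which Rué and Spiegel asked for.

## 1. Introduction

Let $G=\mathbb F_3^n$, and regard a 3-colouring as a function $c\colon G\to\mathbb F_3$. For independent uniform $x,d\in G$, put
$$M(c)=\Pr\big[c(x)=c(x+d)=c(x+2d)\big].$$
Here $d=0$ is allowed. Among progressions with distinct terms, the monochromatic proportion is $(M(c)-3^{-n})/(1-3^{-n})$. The *Rado multiplicity* $m_{3,3}(3\text{-AP})$ is the limit, as $n\to\infty$, of the minimum of this proportion over all $c$.

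### Previous work

A random colouring gives $m_{3,3}(3\text{-AP})\le 1/9$. The main theorem of Rué and Spiegel [8, Theorem 1.2] is that
$$m_{3,3}(3\text{-AP})=1/27.$$
Their upper bound comes from an explicit colouring of $\mathbb F_3^3$. For the lower bound they extend Razborov's flag algebras [7] to vector spaces over finite fields. They then use semidefinite programming to find a sum-of-squares certificate, with coefficients such as $5431408/10551513$. The certificate is verified by computer on the 140 isomorphism classes of 3-colourings of $\mathbb F_3^2$. I know of no other proof. In their concluding section they ask for a stability result.

### What is new

The main contribution is a short proof of their theorem, in the following exact form.

**Theorem 1.** *Every colouring $c\colon\mathbb F_3^n\to\mathbb F_3$ satisfies $M(c)\ge 1/27$. For $n\ge3$, equality holds for $c(x)=x_1^2+x_2^2+x_3$.*

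Thus for $n\geq 3$ the minimum monochromatic proportion among progressions with distinct terms is exactly $(3^{n-3}-1)/(3^n-1)$. In particular $m_{3,3}(3\text{-AP})=1/27$.

The whole proof is in Section 2. It uses no flag algebras, no computer, no enumeration of colourings of the plane, and no outside results.

Examining when the proof is tight gives two further results. Call a colouring *standard* if
$$c=\ell_1^2+\ell_2^2+\ell_3+b,$$
where $\ell_1,\ell_2,\ell_3$ are linearly independent linear forms and $b\in\mathbb F_3$.

**Theorem 2.** *$M(c)=1/27$ if and only if $c$ is standard.*

**Theorem 3.** *If $0\le\varepsilon\le10^{-6}$ and $M(c)\le 1/27+\varepsilon$, then $c$ differs from a standard colouring on at most $108\,\varepsilon\,3^n$ points.*

These are proved in Sections 3 and 4 and are not needed for Theorem 1. Section 5 gives a short proof of the lower bound in [8] for 4-term progressions in $\mathbb F_5^n$.

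### Sources of the ideas

Encoding a function by roots of unity is standard in linearity testing (see [1] for the binary case). Identity (3) below is a form of the known relation between monochromatic and rainbow counts; see Cameron, Cilleruelo and Serra [3]. Step 2 is the usual Cauchy–Schwarz bound for a progression count in terms of the $U^2$ norm; see [5]. The colouring in Theorem 1 is that of [8] in other coordinates.

The key observation is inequality (4). It bounds the $U^2$ norm from *above* by the progression count, so the count satisfies a quadratic inequality.

## 2. Proof of Theorem 1

All averages are uniform over $G$. Note that $x+2d=x-d$, and that three elements of $\mathbb F_3$ sum to zero exactly when they are all equal or all distinct.

### The lower bound

Write $M=M(c)$. Let $R$ be the probability that $(x,x+d,x+2d)$ is *rainbow*, meaning that it receives all three colours. Put $p=M+R$, the probability that its three colours sum to zero. We show that $M\ge p/3$ and $p\ge1/9$.

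Let $\omega=e^{2\pi i/3}$ and define
$$f(x)=\omega^{c(x)},\qquad r(d)=\mathbb E_x\, f(x+d)\overline{f(x)}.$$

**Step 1: average around a progression.** Put
$$L(x,d)=\frac13\sum_{j=0}^{2} f\big(x+(j+1)d\big)\,\overline{f(x+jd)}.$$
By translation invariance,
$$r(d)=\mathbb E_x L(x,d).\tag{1}$$
Consider the three colour differences $c(x+(j+1)d)-c(x+jd)$. They are $0,0,0$ on a monochromatic progression. They are $1,1,1$ or $-1,-1,-1$ on a rainbow one. On any other progression they are $0,1,-1$ in some order. Therefore
$$L(x,d)=\begin{cases}1&\text{if the progression is monochromatic,}\\ \omega\text{ or }\overline\omega&\text{if it is rainbow,}\\ 0&\text{otherwise.}\end{cases}\tag{2}$$

Since $\mathbb E_d\, r(d)=|\mathbb E f|^2$, equations (1) and (2) give
$$M-\tfrac12R=\operatorname{Re}\,\mathbb E_{x,d}L(x,d)=|\mathbb Ef|^2\ge0,\qquad\text{so}\qquad M\ge p/3.\tag{3}$$
With Cauchy–Schwarz, they also give
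$$\mathbb E_d|r(d)|^2\le\mathbb E_{x,d}|L(x,d)|^2=p.\tag{4}$$

**Step 2: count progressions.** Put $h(x)=\mathbb E_d\, f(x)f(x+d)f(x-d)$. The product being averaged equals $1$ if the three colours sum to zero, and has real part $-1/2$ otherwise. Hence
$$\operatorname{Re}\,\mathbb E h=p-\frac{1-p}2=\frac{3p-1}2.$$
Since $|f|=1$,
$$\begin{aligned}\mathbb E_x|h(x)|^2&=\mathbb E_{x,u,v}\,f(x+u)f(x-u)\overline{f(x+v)}\;\overline{f(x-v)}\\&=\mathbb E_{y,z,d}\,f(y+d)f(z)\overline{f(y)}\;\overline{f(z+d)}\;=\;\mathbb E_d|r(d)|^2.\end{aligned}$$
Here we substituted $y=x+v$, $z=x-u$, $d=u-v$. This is a bijection of $G^3$, because $y+z+d=2x$ recovers $x$, and then $u$ and $v$.

By Cauchy–Schwarz and (4),
$$\Big(\frac{3p-1}{2}\Big)^2\le\mathbb E|h|^2=\mathbb E|r|^2\le p.\tag{5}$$
This says $(9p-1)(p-1)\le0$, so $p\ge1/9$. By (3), $M\ge1/27$.

### The construction

Let $c(x)=x_1^2+x_2^2+x_3$. Then
$$c(x)+c(x+d)+c(x-d)=2(d_1^2+d_2^2).$$
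On a monochromatic progression this sum vanishes, which in $\mathbb F_3$ forces $d_1=d_2=0$. When $d_1=d_2=0$, the three colours are $c(x)$ and $c(x)\pm d_3$. So a progression is monochromatic exactly when $d_1=d_2=d_3=0$, and $M(c)=1/27$. ∎

## 3. The extremal colourings: proof of Theorem 2

A standard colouring has $M=1/27$ by the computation above. Conversely, suppose $M(c)=1/27$. Then $p=1/9$, and equality holds throughout (5). It follows that
$$\mathbb E\,\big|h+\tfrac13\big|^2=\tfrac19-\tfrac29+\tfrac19=0,\qquad \mathbb E_{x,d}|L(x,d)-r(d)|^2=p-\mathbb E|r|^2=0.$$
So $h\equiv-1/3$, and $L(x,d)=r(d)$ for all $x$ and $d$.

**Reduction to a plane.** Let $H=\{d:|r(d)|=1\}$. This is the set of $d$ for which $c(x+d)-c(x)$ does not depend on $x$. Hence $H$ is a subspace, and this difference is a linear function of $d\in H$. By (2) we have $|L(x,d)|=1_H(d)$, so $H$ has density $p=1/9$.

Choose coordinates in which $H=\{x_1=x_2=0\}$. Then
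$$c(x)=g(x_1,x_2)+\lambda(x)$$
for some function $g\colon\mathbb F_3^2\to\mathbb F_3$ and some linear form $\lambda$. A linear form sums to zero on every progression, and $L(x,d)=0$ for $d\notin H$. Therefore $g$ has nonzero sum on every affine line of $\mathbb F_3^2$.

**The function $g$ is quadratic.** Fix $x$. Suppose that $k$ of the four lines through $(x_1,x_2)$ have $g$-sum $1$, so the other $4-k$ have $g$-sum $-1$. Then
$$h(x)=\tfrac19\big(1+2k\omega+2(4-k)\overline\omega\big).$$
This number is real, so $k=2$. The four lines cover their common point four times and every other point once. Adding their sums therefore shows that $g$ has total sum zero on $\mathbb F_3^2$. Consequently the sums of $g$ on three parallel lines are nonzero and add to zero, so they are equal.

Write $g=\sum_{0\le i,j\le2}a_{ij}x_1^ix_2^j$. Summing over $x_1$ gives $-\sum_j a_{2j}x_2^j$, which we have just shown to be independent of $x_2$. Thus $a_{21}=a_{22}=0$, and by symmetry $a_{12}=0$. So
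$$c=Q(x_1,x_2)+\ell_3+b$$
with $Q$ a quadratic form, $\ell_3$ a linear form and $b$ a constant.

**Normal form.** The sum of $g$ on a line with direction $d\in\mathbb F_3^2\setminus\{0\}$ is $2Q(d)$. So $Q$ has no nontrivial zero, and it takes the value $1$ because $k=2$. Take a vector with $Q=1$ as the first basis vector and complete the square. This gives $Q=\ell_1^2+\beta\ell_2^2$ with $\ell_1,\ell_2$ independent. As $Q$ has no nontrivial zero, $\beta=1$.

Finally, if $\ell_3$ were in the span of $\ell_1$ and $\ell_2$, then $c$ would be constant on cosets of $H$, giving $M\ge1/9$. Hence $c$ is standard. ∎

## 4. Stability: proof of Theorem 3

We recover the subspace $H$ of Section 3 by two familiar devices: Freiman's argument for sets of very small doubling [4], and the plurality decoding of Blum, Luby and Rubinfeld [2]. Both are carried out in full.

Write $\mu$ for density in $G$, and put $a(d)=|r(d)|\in[0,1]$. By (1), (2) and (3),
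$$\mathbb E a\le\mathbb E|L|=p\le\tfrac19+3\varepsilon.$$
By (5), $\mathbb Ea^2\ge(\tfrac13-\tfrac92\varepsilon)^2\ge\tfrac19-3\varepsilon$. Therefore
$$\mathbb E\,a(1-a)\le6\varepsilon.\tag{6}$$

For each $d$, let $\lambda(d)$ be a most frequent value of $c(x+d)-c(x)$, and put
$$\rho(d)=\Pr_x\big[c(x+d)-c(x)\ne\lambda(d)\big].$$
Then $\rho(0)=0$ and $\rho(-d)=\rho(d)$. The union bound gives $\rho(d+e)\le\rho(d)+\rho(e)$.

For fixed $d$, let $\pi_t=\Pr_x[c(x+d)-c(x)=t]$. Then $r(d)=\sum_t\pi_t\omega^t$, so
$$a^2=\tfrac12\Big(3\sum_t\pi_t^2-1\Big),\qquad \operatorname{Re}\big(\omega^{-\lambda(d)}r(d)\big)=1-\tfrac32\rho.$$
Since $\sum_t\pi_t^2\le\max_t\pi_t=1-\rho$, we obtain
$$a^2\le1-\tfrac32\rho\le a.\tag{7}$$

**Finding the subspace.** Let $S=\{d:\rho(d)\le1/9\}$, so that $0\in S=-S$. Outside $S$, (7) gives $a^2<5/6$, and hence $1-a>1/12$. By (6),
$$\mathbb E\big[a\,1_{G\setminus S}\big]\le72\varepsilon,\qquad\text{so}\qquad\mu(S)\ge\mathbb Ea^2-72\varepsilon\ge\tfrac19-75\varepsilon>\tfrac1{10}.$$
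On $S+S+S$ we have $\rho\le1/3$, and hence $a\ge1/2$. Therefore
$$\mu(S+S+S)\le\mu(S)+144\varepsilon<2\mu(S).$$

Put $H=S+S$. For $u,v\in H$, the sets $u+S$ and $v+S$ both lie in $S+S+S$, so they intersect. Thus $u-v\in S-S=H$, and $H$ is a subspace.

On $H$ we have $\rho\le2/9$, and hence $a\ge2/3$. So $1/10<\mu(H)\le\frac32\mathbb Ea<1/3$. As $\mu(H)$ is a power of $1/3$, it equals $1/9$.

**Correcting the colouring.** For $d,e\in H$, each of the equations
$$\begin{aligned}c(x+d)-c(x)&=\lambda(d),\\ c(x+d+e)-c(x+d)&=\lambda(e),\\ c(x+d+e)-c(x)&=\lambda(d+e)\end{aligned}$$
fails for at most $2/9$ of all $x$. Some $x$ therefore satisfies all three, so $\lambda$ is additive on $H$. Extend $\lambda|_H$ to a linear form $\Lambda$ on $G$, and put $g=c-\Lambda$.

On $H$, inequality (7) and $a\ge 2/3$ give
$$\rho\le\tfrac23(1-a^2)\le\tfrac43(1-a)\le2a(1-a).$$
By (6),
$$\Pr_{x\in G,\,d\in H}\big[g(x+d)\ne g(x)\big]=\mathbb E_{d\in H}\,\rho(d)\le9\cdot2\cdot6\varepsilon=108\varepsilon.$$

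On each coset of $H$, replace $g$ by its most frequent value there, and call the result $g'$. Within a coset, the proportion of points changed is at most the probability that two independent points have different $g$-values. Hence $c'=g'+\Lambda$ differs from $c$ on a set of density at most $108\varepsilon$.

Each term of a random progression is uniform in $G$, so
$$M(c')\le M(c)+3\cdot108\varepsilon\le\tfrac1{27}+325\varepsilon<\tfrac1{27}+3^{-6}.$$
But $c'$ is constant on cosets of $H\cap\ker\Lambda$, which has codimension at most $3$. So $M(c')$ is an integer multiple of $3^{-6}$. Theorem 1 now forces $M(c')=1/27$, and $c'$ is standard by Theorem 2. ∎

## 5. A remark on 4-term progressions in $\mathbb F_5^n$

Rué and Spiegel also prove that the analogous constant for 4-term progressions in 2-colourings of $\mathbb F_5^n$ lies in $(1/10,\,13/126]$ [8, Proposition 1.1]. Their lower bound uses a certificate checked on 3324 colourings. That computation can be replaced by an identity.

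Let $f\colon\mathbb F_5^n\to\{\pm1\}$, and let $M_k$ be the probability that $x,x+d,\dots,x+(k-1)d$ is monochromatic. Put $s=\sum_{j\in\mathbb F_5}f(x+jd)$. The five points $x+jd$ are uniform and pairwise independent, so $\mathbb Es^2=5+20(\mathbb Ef)^2$.

Deleting any one of the five terms leaves a uniformly distributed 4-term progression. According as $|s|=1,3$ or $5$, the fraction of these five progressions that are monochromatic is $0$, $1/5$ or $1$. In each case this fraction equals $(s^2-1)/40+\frac25\,1_{|s|=5}$. Averaging gives
$$M_4=\frac1{10}+\frac12(\mathbb Ef)^2+\frac25M_5\ \ge\ \frac1{10}.$$

As in [8], strictness in the limit follows because $M_5$ is bounded away from zero. Indeed, the Hales–Jewett theorem [6] gives an $N$ such that every 2-colouring of $\mathbb F_5^N$ has a monochromatic affine line. Pull $f$ back along a uniformly random affine map $\mathbb F_5^N\to\mathbb F_5^n$. A union bound over the at most $5^{2N}$ lines then gives $M_5\ge5^{-2N}$ for every $n$.

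## References

1. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi and M. Sudan, *Linearity testing in characteristic two*, IEEE Trans. Inform. Theory 42 (1996), 1781–1795.
2. M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993), 549–595.
3. P. J. Cameron, J. Cilleruelo and O. Serra, *On monochromatic solutions of equations in groups*, Rev. Mat. Iberoam. 23 (2007), 385–395.
4. G. A. Freiman, *Groups and the inverse problems of additive number theory* (in Russian), in: Number-Theoretic Studies in the Markov Spectrum and in the Structural Theory of Set Addition, 1973, 175–183.
5. W. T. Gowers, *Generalizations of Fourier analysis, and how to apply them*, Bull. Amer. Math. Soc. 54 (2017), 1–44; arXiv:1608.04127.
6. A. W. Hales and R. I. Jewett, *Regularity and positional games*, Trans. Amer. Math. Soc. 106 (1963), 222–229.
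7. A. A. Razborov, *Flag algebras*, J. Symbolic Logic 72 (2007), 1239–1282.
8. J. Rué and C. Spiegel, *The Rado multiplicity problem in vector spaces over finite fields*, Finite Fields Appl. 111 (2026), 102782; arXiv:2304.00400. Statement numbers and details of the proofs refer to the arXiv version of April 2023.
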